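\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ST}{{\bf ST}}
\newcommand{\STB}{{\bf ST}_{B}}
\newcommand{\STD}{{\bf ST}_{\Diamond}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\TPP}{\mathsf{TPP}}
\newcommand{\NTPP}{\mathsf{NTPP}}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathsf F}
\newcommand{\X}{\mathsf X}
\newcommand{\nx}{{\bigcirc}}

\begin{document}

\title{Undecidability of Spatio-Temporal Region Logics for $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatio-temporal region logics add the operators of linear temporal logic to the region connection calculus {\bf RCC-8}, in order to describe regular closed sets that change over time. Several of them are known to be decidable when regions are drawn from an arbitrary topological space. The intended spaces, however, are Euclidean, and once unions of regions can be formed, by Boolean or by temporal operators, some satisfiable formulas have no Euclidean model. To our knowledge, the decidability of satisfiability in $\R^d$ has been open since Wolter and Zakharyaschev introduced these languages in 2000.

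We show that for every $d\geq 1$ this problem is $\Sigma^1_1$-complete, and that it is $\Sigma^0_1$-complete under the finite state assumption. The lower bounds hold already when region terms use only ``next'' and the Booleans, or only ``next'' and ``eventually''. We also prove that the logic does not depend on $d$: a formula satisfiable in any connected, locally connected space is satisfiable in the real line. Local connectedness cannot be omitted here, since there is a formula which has a model on a plane continuum but none on $\R^d$.
\end{abstract}

\section{Introduction}

The calculus {\bf RCC-8} of Randell, Cui and Cohn \cite{rcc} is a language for describing the relative position of regions in space. A {\em region} of a topological space $X$ is a regular closed set, that is, a set $a$ with $a=\overline{a^\circ}$. As in \cite{jair}, we allow the empty region. Regions form a complete Boolean algebra $\RC(X)$, where
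$$a+b=a\cup b,\qquad a\cdot b=\overline{(a\cap b)^\circ},\qquad -a=\overline{X\setminus a},\qquad \bigvee C=\overline{\bigcup C}.$$
The calculus has eight binary relations. We have $\DC(a,b)$ if $a$ and $b$ are disjoint, $\EC(a,b)$ if they meet but their interiors do not, $\mathsf{PO}(a,b)$ if their interiors meet and neither contains the other, and $\EQ(a,b)$ if they are equal. If $a\subsetneq b$, then $\NTPP(a,b)$ holds when $a\subset b^\circ$, and $\TPP(a,b)$ holds otherwise. The remaining relations are the converses of these two.

The static theory is well understood. Every satisfiable {\bf RCC-8} formula is satisfiable in each $\R^d$ (\cite{renz}). If the relations may be applied to Boolean combinations of regions we obtain {\bf BRCC-8}. This language can tell Euclidean spaces from arbitrary ones, but the cost is moderate: satisfiability is NP-complete over arbitrary spaces and PSPACE-complete over $\R^d$, or equivalently over connected spaces (\cite{wzbool}).

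Wolter and Zakharyaschev \cite{wzkr,wzsurvey} combined these calculi with linear temporal logic, and the resulting hierarchy was studied systematically by Gabelaia, Kontchakov, Kurucz, Wolter and Zakharyaschev \cite{jair}. A {\em model} is a pair $M=\langle X,V\rangle$, where $X$ is a non-empty space and $V$ assigns a region $V(p,n)$ to each of countably many variables $p$ and each moment $n\in\N$. {\em Terms} are built from variables by the Boolean operations and the temporal operators $\nx$, $\mathcal U$ and $\mathcal S$. The value $\tau_n\in\RC(X)$ of a term $\tau$ at time $n$ is given by $p_n=V(p,n)$, by the operations of $\RC(X)$, and by
$$(\nx\tau)_n=\tau_{n+1},$$
$$(\sigma\,\mathcal U\,\tau)_n=\bigvee_{m>n}\Big(\tau_m\cdot\prod_{n<k<m}\sigma_k\Big),\qquad
(\sigma\,\mathcal S\,\tau)_n=\bigvee_{m<n}\Big(\tau_m\cdot\prod_{m<k<n}\sigma_k\Big).$$
We write $\Diamond\tau$ for $1\,\mathcal U\,\tau$. Thus $(\Diamond\tau)_n=\bigvee_{m>n}\tau_m$ is the region that $\tau$ will sweep out in the future.

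An {\em atomic formula} has the form
$$\mathsf E(\sigma^1,\dots,\sigma^k;\tau^1,\dots,\tau^l),$$
and is true at time $n$ if some point lies in all of the $\sigma^i_n$ and in none of the $\tau^j_n$. Since $a^\circ=X\setminus(-a)$, each {\bf RCC-8} relation is a Boolean combination of such formulas. {\em Formulas} are built from atomic ones by the Boolean connectives and the usual ``until'' and ``since''. We write $\X$, $\F$ and $\G$ for ``at the next moment'', ``now or later'' and ``from now on''. A formula is {\em satisfiable in $X$} if it is true at time $0$ in some model on $X$. A model is {\em finite-state} if each variable takes only finitely many values; the restriction to such models is known as the {\em finite state assumption}.

We call this language $\ST$; it is the language $\mathcal{PTL}\times\mathcal{RC}$ of \cite{jair}. Two small fragments will be important. In both, terms may be compared only by {\bf RCC-8} relations. In $\STB$, terms are built using only $\nx$ and the Booleans; this is $\mathcal{PTL}\circ\mathcal{BRCC}$-8 in \cite{jair}. In $\STD$, terms are built using only $\nx$ and $\Diamond$; this is a part of the language $\mathcal{ST}_2$ of \cite{wzkr}. Both fragments are contained in the language $\mathcal{PTL}\times\mathcal{BRCC}$-8 of \cite{jair}.

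\begin{theorem}\label{known}
Over arbitrary topological spaces, satisfiability for $\STB$ is {\rm EXPSPACE}-complete, and so is satisfiability in finite-state models for $\mathcal{PTL}\times\mathcal{BRCC}$-{\rm 8}.
\end{theorem}
\begin{proof}
See \cite[Theorems 3.9 and 3.12]{jair}.
\end{proof}

Euclidean models were considered from the beginning. If $\nx$ is the only operation on terms, then every satisfiable formula with {\bf RCC-8} relations has a model on $\R^d$. With either $+$ or $\Diamond$, on the other hand, one can say that a region is both open and closed, and so write satisfiable formulas with no connected model (\cite{wzbool,wzkr,wzsurvey}). Theorem \ref{known} therefore gives no algorithm for regions that move in the plane or in space, and as far as we know it has remained open whether there is one. We will show that there is none, in any dimension.

The closest undecidability results concern different languages. Dynamic topological logics of homeomorphisms are not recursively enumerable (\cite{konev}), but they apply topological and temporal operators freely to arbitrary sets, and are undecidable over arbitrary spaces as well. Static region logics become undecidable in $\R^d$, for $d\geq2$, when one adds a predicate saying that a region is connected (\cite{knpz}). We have no such predicate. Our lower bounds use only the connectedness of the whole space, and they apply to the real line.

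The reduction uses the time axis to name the successive pieces of a decomposition of the space, which we call a {\em ruler}. One ruler serves as the clock of a counter machine and two others hold its counters. A formula can compare the readings of two rulers modulo $3$, and in a connected space these congruences lift to equalities of integers.

For the upper bounds we first move all models to the real line, using trees of labelled intervals. Refining a labelled decomposition in stages and passing to the limit is a known way to prove topological completeness; see Mints and Zhang \cite{mz} and the open ball trees of Fern\'andez-Duque \cite{fd}. There the labels are worlds of a Kripke frame. We must preserve infinitely many regions and infinite joins, so our labels are instead connected open subsets of the given space. Neighbouring labels are linked by chains, as in the classical construction of arcs in Peano continua (\cite{willard}).

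Section 2 introduces the embeddings along which models can be transferred. In Section 3 we construct them, and conclude that every $\R^d$ has the same logic as the class of all connected, locally connected spaces. Section 4 fixes a format for counter machines, and Section 5 proves the lifting property of rulers. Section 6 contains our main result, Theorem \ref{main}: for any language between one of the two fragments and $\ST$, satisfiability in $\R^d$ is $\Sigma^1_1$-complete, and finite-state satisfiability is $\Sigma^0_1$-complete. Section 7 shows that the result of Section 3 fails for arbitrary connected spaces. Some standard facts are collected in Appendix A.

\section{Region embeddings}

Let $A$ be a Boolean subalgebra of $\RC(X)$. By a {\em join in $A$} we mean a pair $(a,C)$ such that $a\in A$, $C\subset A$ and $a=\bigvee C$ in $\RC(X)$.

\begin{definition}[region embedding]
Let $\mathcal J$ be a set of joins in $A$. A map $h:A\to\RC(Y)$ is a {\em $\mathcal J$-embedding} if
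\begin{description}
\item[(emb1)] $h$ is a Boolean homomorphism;
\item[(emb2)] $h(a)=\bigvee_{c\in C}h(c)$ for all $(a,C)\in\mathcal J$;
\item[(emb3)] for all $a_1,\dots,a_k,b_1,\dots,b_l\in A$,
$$\bigcap_i a_i\setminus\bigcup_j b_j\neq\emptyset\ \Leftrightarrow\ \bigcap_i h(a_i)\setminus\bigcup_j h(b_j)\neq\emptyset.$$
\end{description}
\end{definition}

Given a model $M$, let $A_M$ be the subalgebra generated by all values $\tau_n$, and let $\mathcal J_M$ be the set of joins that define the values $(\sigma\,\mathcal U\,\tau)_n$. Both are countable.

\begin{theorem}\label{transfer}
Let $M=\langle X,V\rangle$ be a model and $h:A_M\to\RC(Y)$ a $\mathcal J_M$-embedding. Then $M$ and $\langle Y,h\circ V\rangle$ satisfy the same formulas at every moment. If the first model is finite-state, so is the second.
\end{theorem}
\begin{proof}
By induction on $\tau$, its value at time $n$ in the second model is $h(\tau_n)$. The case of $\mathcal U$ uses {\bf (emb1)} and {\bf (emb2)}, and the other cases need only {\bf (emb1)}. By {\bf (emb3)}, the two models agree on atomic formulas at every moment, and hence on all formulas. The last claim is clear.
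\end{proof}

\begin{corollary}\label{proj}
A formula with a model on $\R$ has a model on $\R^d$ for every $d\geq1$, and likewise for finite-state models.
\end{corollary}
\begin{proof}
The first coordinate projection $\R^d\to\R$ is continuous, open and onto. Taking preimages under it therefore preserves the set-theoretic operations, closures, interiors and non-emptiness, and so gives a $\mathcal J_M$-embedding.
\end{proof}

\section{Interval trees and completeness for $\R$}

In this section $X$ is a non-empty, connected, locally connected space; no separation axioms are assumed. We fix a countable subalgebra $A\subset\RC(X)$ and a countable set $\mathcal J$ of joins in $A$, and construct a $\mathcal J$-embedding of $A$ into $\RC(\R)$.

Add to $\mathcal J$ the trivial join $(a,\{a\})$ for each $a\in A$, and list the result as $(a_i,C_i)$, $i\in\N$, with repetitions allowed. Choose points $x_z\in X$, $z\in\Z$, such that every non-empty set of the form appearing on the left of {\bf (emb3)} contains one of them.

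Say that an open set $W\subset X$ is {\em $k$-tight at $x$} if $x\in W$ and, for all $i\leq k$,
$$W\cap a_i\neq\emptyset\ \Leftrightarrow\ x\in a_i.$$
Regions are closed and $X$ is locally connected, so every neighbourhood of $x$ contains a connected open set which is $k$-tight at $x$.

\begin{definition}[labelled partition]
A {\em labelled partition} is a triple $(D,\gamma,L)$ such that
\begin{description}
\item[(par1)] $\Z\subset D\subset\R$, and every bounded subset of $D$ is finite;
\item[(par2)] $\gamma$ is a function from $D$ to $X$;
\item[(par3)] $L$ assigns to each component $J=(s,t)$ of $\R\setminus D$ a connected open set $L(J)\subset X$ containing $\gamma(s)$ and $\gamma(t)$.
\end{description}
The components of $\R\setminus D$ are the {\em intervals} of the partition.
\end{definition}

\begin{definition}[$k$-refinement]
A labelled partition $(D',\gamma',L')$ is a {\em $k$-refinement} of $(D,\gamma,L)$ if $D\subset D'$, $\gamma'$ extends $\gamma$, and the following hold for every old interval $J$, where $J'$ ranges over the new intervals contained in $J$:
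\begin{description}
\item[(ref1)] each $J'$ is at most half as long as $J$, and $L'(J')\subset L(J)$;
\item[(ref2)] each $L'(J')$ is $k$-tight at some point, and if $J'$ has an endpoint $e\in D$, then $L'(J')$ is $k$-tight at $\gamma(e)$;
\item[(ref3)] if $i\leq k$ and $L(J)$ meets $a_i$, then $L'(J')\subset c$ for some $J'$ and some $c\in C_i$.
\end{description}
\end{definition}

\begin{lemma}\label{refine}
Every labelled partition has a $k$-refinement, for every $k$.
\end{lemma}
\begin{proof}
We treat each interval $J=(s,t)$ separately. Suppose that $i\leq k$ and $L(J)$ meets $a_i$. Since $a_i$ is the closure of $\bigcup_{c\in C_i}c^\circ$, we can choose $c_i\in C_i$ and a point $u_i\in L(J)\cap c_i^\circ$.

For each $x\in L(J)$, take a connected open set $W_x\subset L(J)$ which is $k$-tight at $x$ and is contained in $c_i$ whenever $x=u_i$. These sets cover the connected space $L(J)$. By Lemma \ref{chain} of the appendix, applied several times, there is a sequence
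$$\gamma(s)=y_0,\ y_1,\ \dots,\ y_r=\gamma(t)$$
in $L(J)$ which includes all the $u_i$ and satisfies $W_{y_{l-1}}\cap W_{y_l}\neq\emptyset$ for $1\leq l\leq r$. Repeating a term if necessary, we may assume $r\geq1$.

Divide $J$ into $2r$ equal parts by points $s=t_0<\dots<t_{2r}=t$. Put $\gamma'(t_{2l})=y_l$, and let $\gamma'(t_{2l-1})$ be any point of $W_{y_{l-1}}\cap W_{y_l}$. Each part has exactly one endpoint of the form $t_{2l}$, and we give it the label $W_{y_l}$. This label contains the images of both endpoints, and {\bf (ref1)}--{\bf (ref3)} hold by the choice of the sets $W_x$.
\end{proof}

Stage $0$ of our construction is the partition with $D_0=\Z$, $\gamma(z)=x_z$ and all labels equal to $X$. Stage $k+1$ is a $k$-refinement of stage $k$. Write $D_k$ for the set of division points at stage $k$, and $D=\bigcup_kD_k$.

The intervals of all stages form a tree below each $(z,z+1)$. Those of stage $k$ have length at most $2^{-k}$. If two intervals meet, then one contains the other, and the same is true of their labels. For $a\in A$, define
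$$O(a)=\bigcup\{J: L(J)\subset a\},\qquad h(a)=\overline{O(a)},$$
where $J$ ranges over the intervals of all stages. Being the closure of an open set, $h(a)$ is a region.

\begin{lemma}\label{meets}
Let $a\in A$.
\begin{enumerate}
\item If $L(J)$ is disjoint from $a$, then $J$ is disjoint from $O(a)$.
\item For all sufficiently large $k$, every interval of stage $k$ whose label meets $a$ intersects $O(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J$ meets an interval $J'$ with $L(J')\subset a$, then $L(J)\cap L(J')$ is a non-empty subset of $a$. This proves the first claim. The second is {\bf (ref3)} for the join $(a,\{a\})$.
\end{proof}

\begin{lemma}\label{points}
If $t\in D$, then $t\in h(a)\Leftrightarrow\gamma(t)\in a$ for all $a\in A$. Moreover, for every $t\in\R$ and every finite $A_0\subset A$, there is $x\in X$ such that $t\in h(a)\Leftrightarrow x\in a$ for all $a\in A_0$.
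\end{lemma}
\begin{proof}
Case 1: $t\in D$. For large $k$, the point $t$ is the common endpoint of two intervals $J_k^-,J_k^+$ of stage $k$, and by {\bf (ref2)} their labels are $(k-1)$-tight at $\gamma(t)$. If $\gamma(t)\in a$, these labels meet $a$. Then $J^+_k$ meets $O(a)$ for all large $k$, and so $t\in h(a)$. If $\gamma(t)\notin a$, then for large $k$ both labels are disjoint from $a$. The open set $O(a)$ is then disjoint from $J_k^-\cup J_k^+$, and hence from the neighbourhood $J_k^-\cup\{t\}\cup J_k^+$ of $t$. Thus $t\notin h(a)$.

\medskip\noindent
Case 2: $t\notin D$. Let $J_k$ be the interval of stage $k$ that contains $t$. By Lemma \ref{meets}, $t\in h(a)$ if and only if $L(J_k)$ meets $a$ for every $k$. The labels decrease and $A_0$ is finite, so for all large $k$ we have
$$t\in h(a)\ \Leftrightarrow\ L(J_k)\cap a\neq\emptyset\qquad(a\in A_0).$$
Take such a $k\geq1$ with $A_0\subset\{a_0,\dots,a_{k-1}\}$, and let $x$ be a point at which $L(J_k)$ is $(k-1)$-tight.
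\end{proof}

\begin{lemma}\label{isemb}
The map $h$ is a $\mathcal J$-embedding.
\end{lemma}
\begin{proof}
{\bf (emb1)}: Lemma \ref{points}, applied to $\{0,1,a,b,a+b\}$, shows that $h(0)=\emptyset$, $h(1)=\R$ and $h(a+b)=h(a)\cup h(b)$. In particular $h(a)$ and $h(-a)$ cover $\R$. No non-empty open set lies in both $a$ and $-a$, and intervals that meet have nested labels, so $O(a)\cap O(-a)=\emptyset$. By Lemma \ref{compl}, $h(-a)=-h(a)$.

\medskip\noindent
{\bf (emb2)}: Since $h$ is monotone, $\bigvee_{c\in C_i}h(c)\subset h(a_i)$. Conversely, let $t\in J$, where $L(J)\subset a_i$. For all large $k$ there is an interval $J'\subset J$ of stage $k$ whose closure contains $t$. Its label meets $a_i$, so if $k\geq i$, then by {\bf (ref3)} $J'$ meets $O(c)$ for some $c\in C_i$. Hence $t\in\bigvee_{c\in C_i}h(c)$. This closed set thus contains $O(a_i)$, and therefore $h(a_i)$.

\medskip\noindent
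{\bf (emb3)}: If the set on the left is non-empty, it contains some $x_z=\gamma(z)$. Then $z$ lies in the set on the right, by the first part of Lemma \ref{points}. The converse follows from the second part.
\end{proof}

\begin{theorem}\label{line}
For any formula $\varphi$ of $\ST$ and any $d\geq1$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is satisfiable in some connected, locally connected space;
\item $\varphi$ is satisfiable in $\R$;
\item $\varphi$ is satisfiable in $\R^d$.
\end{enumerate}
The same equivalences hold for satisfiability in finite-state models.
\end{theorem}
\begin{proof}
To pass from 1 to 2, apply Lemma \ref{isemb} to $A_M$ and $\mathcal J_M$, and use Theorem \ref{transfer}. Corollary \ref{proj} takes us from 2 to 3, and 3 trivially implies 1.
\end{proof}

\section{Counter machines}

We will reduce from the following two problems.

\begin{theorem}\label{minsky}
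Consider nondeterministic two-counter machines, with increments, decrements and conditional jumps, started with both counters at zero. It is $\Sigma^0_1$-hard to decide whether some computation halts. It is $\Sigma^1_1$-hard to decide whether some computation executes the initial instruction infinitely often.
\end{theorem}
\begin{proof}
The first result is due to Minsky \cite{minsky}. For the second, see Alur and Henzinger \cite{ah}, who build on \cite{hps}.
\end{proof}

It is convenient to present machines as graphs.

\begin{definition}[machine]
A {\em machine} $\mathcal M$ consists of a finite directed graph $\langle I,\rhd\rangle$ of {\em instructions}, a start instruction $i_*$, a set $I_+\subset I$ of {\em accepting} instructions and, for each $i\in I$, a vector $v(i)\in\{-1,0,1\}^2$ and a set $Z(i)\subset\{1,2\}$.

A {\em path} of length $\ell$, where $1\leq\ell\leq\omega$, is a sequence $(i_t)_{t<\ell}$ with $i_0=i_*$ and $i_t\rhd i_{t+1}$ whenever $t+1<\ell$. Its {\em counter values} $x_t=(x_t^1,x_t^2)\in\Z^2$, for $t<\ell$, are given by $x_0=(0,0)$ and $x_{t+1}=x_t+v(i_t)$. The path is a {\em run} if, for all $t<\ell$, we have $x_t\in\N^2$ and $x^j_t=0$ for all $j\in Z(i_t)$.
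\end{definition}

A conditional jump can be replaced by a choice between a zero test and a decrement followed by an increment. So, by Theorem \ref{minsky}, the existence of a run that visits $I_+$ is $\Sigma^0_1$-hard, and the existence of a run that visits $I_+$ infinitely often is $\Sigma^1_1$-hard.

Without affecting either problem, we will assume that all machines have two further properties:
\begin{description}
\item[(mac1)] $i_*\notin I_+$ and $Z(i_*)=\{1,2\}$;
\item[(mac2)] each instruction $i$ carries numbers $k^1(i),k^2(i)\in\{0,1,2\}$ such that, along every path,
$$t+k^j(i_t)\equiv x^j_t\pmod 3.$$
\end{description}
For {\bf (mac1)}, put a new start instruction, which tests both counters and changes neither, in front of the old one. For {\bf (mac2)}, replace $I$ by $I\times(\Z/3\Z)^2$, start at $(i_*,(0,0))$, and set $(i,k)\rhd(i',k')$ when $i\rhd i'$ and $k'=k+v(i)-(1,1)$. The remaining data are inherited from the first coordinate.

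\section{Rulers in connected spaces}

\begin{definition}[ruler]
A {\em ruler} on $X$ is a sequence of regions $(P_m)_{m\in\N}$, its {\em pieces}, together with a sequence of regions $(Q_m)_{m\in\N}$, its {\em tails}, such that for all $m$:
\begin{description}
\item[(rul1)] $Q_0=X$;
\item[(rul2)] $Q_m=P_m\cup Q_{m+1}$;
\item[(rul3)] $P_m\cap Q_{m+2}=\emptyset$.
\end{description}
A {\em colouring} of the ruler is a triple of regions $S_0,S_1,S_2$ such that $S_r\cdot S_{r'}=0$ for $r\neq r'$ and $P_m\subset S_m$ for all $m$. Subscripts of colours are always read modulo $3$.
\end{definition}

The pieces of a ruler need not cover $X$, so we will work with truncations. Given $K$, put $P'_m=P_m$ for $m<K$ and $P'_K=Q_K$. Then $P'_0,\dots,P'_K$ do cover $X$, and
\begin{equation}\label{far}
P'_m\cap P'_{m'}=\emptyset\quad\text{whenever }m'\geq m+2,
\end{equation}
because in that case $P'_m=P_m$ and $P'_{m'}\subset Q_{m+2}$.

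The next lemma is a version, for regions, of the familiar lifting of a walk on a cycle to a walk on $\Z$.

\begin{lemma}\label{lift}
Let $X$ be connected. Let $(T_t)$ and $(P_m)$ be the pieces of two rulers on $X$, and let $S_0,S_1,S_2$ be a colouring of the second. Let $x_0,\dots,x_N$ be integers with $x_0=0$ and $|x_{t+1}-x_t|\leq1$. Suppose that
$$T_0\cdot P_0\neq0,\qquad T_N\neq0,\qquad T_t\subset S_{x_t}\text{ for all }t\leq N.$$
Then, for all $t\leq N$, we have $x_t\geq0$ and $T_t\cdot P_{x_t}\neq0$.
\end{lemma}
\begin{proof}
Truncate both rulers at $K=N+2$, and consider the regions
$$c(t,m)=T'_t\cdot P'_m\qquad(t,m\leq K).$$
By distributivity their sum is $1$, so they form a finite closed cover of $X$. We have $c(0,0)\neq0$, and $c(N,m)\neq0$ for some $m$ because $T_N\neq0$. Lemma \ref{chain} gives a sequence of non-empty regions
$$c(t_0,m_0),\ \dots,\ c(t_r,m_r),$$
each meeting the next, with $t_0=m_0=0$ and $t_r=N$. By (\ref{far}), both indices change by at most $1$ at each step. Stopping when the first index first reaches $N$, we may assume that $\{t_0,\dots,t_r\}=\{0,\dots,N\}$.

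We claim that $m_l=x_{t_l}$ for all $l\leq r$. This holds for $l=0$. Assume it for some $l<r$, and write $t=t_{l+1}$ and $m=m_{l+1}$. Since $m_l=x_{t_l}\leq N$, we have $m<K$. Hence
$$0\neq c(t,m)=T_t\cdot P_m\subset S_{x_t}\cdot S_m,$$
which forces $m\equiv x_t\pmod3$. On the other hand,
$$|m-x_t|\leq|m-m_l|+|x_{t_l}-x_t|\leq2.$$
Therefore $m=x_t$, and the claim follows.

Every $t\leq N$ equals some $t_l$. For this $l$ we get $x_t=m_l\geq0$ and $T_t\cdot P_{x_t}=c(t_l,m_l)\neq0$.
\end{proof}

\section{Encodings of runs and undecidability results for $\R^d$}

Fix a machine $\mathcal M$. We will describe three rulers, with index $j=0$ for the clock and $j=1,2$ for the counters. The $m$th piece and the $m$th tail of ruler $j$ will be the values at time $m$ of two terms $\pi^j$ and $\theta^j$. Our two fragments differ only in the choice of these terms.

In $\STB$, we let $\pi^j$ and $\theta^j$ be variables, and include the conjunct
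\begin{description}
\item[(run0)] $\G\,\EQ(\theta^j,\pi^j+\nx\theta^j)$, for $j=0,1,2$.
\end{description}
In $\STD$, we take variables $p^j$ and put $\pi^j=\nx p^j$ and $\theta^j=\Diamond p^j$. Then {\bf (run0)} is true in every model, and we leave it out.

We use the abbreviations
$$\sigma\leq\tau\ :=\ \EQ(\sigma,\tau)\vee\TPP(\sigma,\tau)\vee\NTPP(\sigma,\tau),$$
$$\sigma\perp\tau\ :=\ \DC(\sigma,\tau)\vee\EC(\sigma,\tau),\qquad \tau\neq0\ :=\ \neg\DC(\tau,\tau).$$
These express, respectively, inclusion, that the product is zero, and non-emptiness. Take further variables $s^1,s^2,z^1,z^2$ and $w^i$ for $i\in I$. The formula $w^i\neq0$ will be written $e_i$, and read as ``the current instruction is $i$''.

Let $\mathit{Run}_{\mathcal M}$ be the conjunction of the following formulas, together with {\bf (run0)} in the case of $\STB$:
\begin{description}
\item[(run1)] $\G\,\DC(\pi^j,\nx\nx\theta^j)$, for $j=0,1,2$;
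\item[(run2)] $\NTPP(\pi^0,\theta^0)\wedge\NTPP(\nx\theta^0,\theta^0)\wedge\EQ(\theta^1,\theta^0)\wedge\EQ(\theta^2,\theta^0)$;
\item[(run3)] $\G\big(\EQ(s^j,\nx^3s^j)\wedge (s^j\perp\nx s^j)\wedge(\pi^j\leq s^j)\big)$, for $j=1,2$;
\item[(run4)] $\EQ(z^j,\pi^j)\wedge\G\,\EQ(z^j,\nx z^j)$, for $j=1,2$;
\item[(run5)] $e_{i_*}\wedge\G\bigwedge_{i\neq i'}\neg(e_i\wedge e_{i'})\wedge\G\bigwedge_{i}\big(\X e_i\to\bigvee_{i'\rhd i}e_{i'}\big)$;
\item[(run6)] for each $i\in I$,
$$\G\Big(e_i\to(\pi^0\neq0)\wedge\bigwedge_{j=1,2}\big(\pi^0\leq\nx^{k^j(i)}s^j\big)\wedge\bigwedge_{j\in Z(i)}\big(\pi^0\leq z^j\big)\Big).$$
\end{description}
The first half of {\bf (run2)} is Wolter and Zakharyaschev's device, mentioned in the introduction, for making a region open.

Suppose that {\bf (run5)} holds at time $0$. Then the moments at which some $e_i$ is true form a non-empty initial segment of $\N$, and the corresponding instructions form a path of $\mathcal M$. We call it the {\em path of the model}.

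\begin{lemma}\label{sound}
If $\mathit{Run}_{\mathcal M}$ is true at time $0$ in a model on a connected space $X$, then the path of the model is a run.
\end{lemma}
\begin{proof}
By {\bf (run0)} and {\bf (run2)}, the region $\theta^0_0=\pi^0_0\cup\theta^0_1$ is contained in its own interior. It is non-empty by {\bf (run5)} and {\bf (run6)}, and so it equals $X$. The same then holds for $\theta^1_0$ and $\theta^2_0$. Together with {\bf (run0)} and {\bf (run1)}, this shows that $(\pi^j_m)$ and $(\theta^j_m)$ form a ruler for each $j$.

Let $(i_t)_{t<\ell}$ be the path, and fix $N<\ell$ and $j\in\{1,2\}$. Put $T_t=\pi^0_t$, $P_m=\pi^j_m$ and $S_m=s^j_m$. By {\bf (run3)}, $S_m$ depends only on $m$ modulo $3$, and $S_0,S_1,S_2$ is a colouring of ruler $j$. By {\bf (run4)}, $z^j_t=P_0$ for all $t$.

Now {\bf (run6)} and {\bf (mac2)} give
$$\emptyset\neq T_t\subset S_{t+k^j(i_t)}=S_{x^j_t}\qquad(t\leq N).$$
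Also, $T_0\subset P_0$ by {\bf (run6)} and {\bf (mac1)}, so that $T_0\cdot P_0\neq0$. Lemma \ref{lift} applies, and yields $x^j_N\geq0$ and $T_N\cdot P_{x^j_N}\neq0$.

Suppose finally that $j\in Z(i_N)$. Then $T_N\subset P_0$, and so $P_0\cdot P_{x^j_N}\neq0$. This implies $x^j_N\leq1$ by {\bf (rul3)}, and $x^j_N\equiv0\pmod3$ by the colouring. Hence $x^j_N=0$.
\end{proof}

\begin{lemma}\label{realize}
Every run of length $\ell\geq2$ is the path of a model on $\R$ which satisfies $\mathit{Run}_{\mathcal M}$ at time $0$. If $\ell$ is finite, the model can be taken to be finite-state.
\end{lemma}
\begin{proof}
Let $T_0=(-\infty,1]$ and $T_t=[t,t+1]$ for $0<t<\ell$, except that $T_{\ell-1}=[\ell-1,\infty)$ if $\ell$ is finite. These intervals cover $\R$, and any union of them is a region. Write $x^0_t=t$. With $t$ ranging over the numbers less than $\ell$, put
$$\pi^j_m=\bigcup\{T_t:x^j_t=m\},\qquad\theta^j_m=\bigcup\{T_t:x^j_t\geq m\}\qquad(j=0,1,2),$$
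$$s^j_m=\bigcup\{T_t:x^j_t\equiv m\ (\mathrm{mod}\ 3)\},\qquad z^j_m=\pi^j_0\qquad(j=1,2).$$
In the case of $\STD$, we obtain these values of $\pi^j$ and $\theta^j$ by letting $p^j_0$ be empty and $p^j_{m+1}$ be the set prescribed for $\pi^j_m$. Let $w^i_t=\R$ if $t<\ell$ and $i=i_t$. All remaining values of variables are empty.

Conditions {\bf (run0)}, {\bf (run4)} and {\bf (run5)} are immediate. If $T_t$ meets $T_{t'}$, then $|t-t'|\leq1$ and so $|x^j_t-x^j_{t'}|\leq1$; this gives {\bf (run1)}. The counter values are non-negative, so $\theta^j_0=\R$ for all $j$. Since $\ell\geq2$, both $\pi^0_0$ and $\theta^0_1$ are proper subsets of $\R$, and {\bf (run2)} follows. The regions $s^j_m$ and $s^j_{m+1}$ have only integers in common, which gives the one non-trivial part of {\bf (run3)}. For {\bf (run6)}, let $t<\ell$. Then $\pi^0_t=T_t$ is non-empty, and it is contained in $s^j_{t+k^j(i_t)}$ by {\bf (mac2)}. If $j\in Z(i_t)$, then $x^j_t=0$, and so $T_t\subset z^j_t$.

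Every value is a union of intervals $T_t$. If $\ell$ is finite, there are only finitely many such unions.
\end{proof}

We turn to the upper bounds.

\begin{lemma}\label{upper}
The set of formulas of $\ST$ satisfiable in $\R$ is $\Sigma^1_1$.
\end{lemma}
\begin{proof}
In this proof all intervals are bounded, non-degenerate and have rational endpoints. Let a set of open intervals be a {\em code} for the complement of its union. Every closed set has a code. By compactness, a closed interval $K$ is disjoint from the intersection of finitely many coded sets exactly when finitely many members of their codes cover $K$. This condition is arithmetical in the codes. So are the conditions that an open interval meets a coded set (some closed subinterval does), and that it is contained in a coded set (it meets no member of the code).

A closed set is determined by the open intervals that meet it. It follows that the relations below, between closed sets, are arithmetical in their codes:
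\begin{itemize}
\item $a$ is a region: every open interval that meets $a$ has a subinterval contained in $a$;
\item $b=-a$: an open interval meets $b$ if and only if it is not contained in $a$;
\item $b=\bigvee_ma_m$: an open interval meets $b$ if and only if it meets some $a_m$;
\item $\bigcap_{i\leq k}a_i\setminus\bigcup_{j\leq l}b_j\neq\emptyset$: some closed interval meets $\bigcap_ia_i$ and is disjoint from every $b_j$.
\end{itemize}

Given $\varphi$, express all products by sums and complements. A single set of natural numbers can list codes for the countably many regions that occur in evaluating the terms of $\varphi$ at all moments, together with a truth value for each subformula at each moment. By the above, it is arithmetical, uniformly in $\varphi$, that such a list obeys the semantic clauses and makes $\varphi$ true at time $0$. Satisfiability is the existence of such a list.
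\end{proof}

\begin{lemma}\label{finite}
For a formula $\varphi$ of $\ST$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ has a finite-state model on some connected space;
\item $\varphi$ has a model on a finite connected space;
\item $\varphi$ has a finite-state model on $\R$.
\end{enumerate}
The set of formulas with these properties is recursively enumerable.
\end{lemma}
\begin{proof}
Finite spaces are locally connected, and all models on them are finite-state. So 2 implies 3 by Theorem \ref{line}, and 3 clearly implies 1.

Assume 1, with a model $M$ on $X$. We may suppose that the variables not in $\varphi$ are always empty. The values of the variables then generate a finite algebra. It is closed under all joins, and so it is $A_M$. Define the {\em type} of $x\in X$ to be $\{a\in A_M:x\in a\}$. Let $Y$ be the set of types of points of $X$, where a subset of $Y$ is open if it is downward closed under inclusion. All points close enough to $x$ have types included in that of $x$. Hence $Y$ is a continuous image of $X$, and is connected.

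Put $h(a)=\{y\in Y:a\in y\}$. The preimage of $h(a)$ in $X$ is $a$, so $h$ preserves $0$, $1$ and unions, and satisfies {\bf (emb3)}. If $\alpha$ is an atom of $A_M$, the points of $\alpha^\circ$ have type $y_\alpha=\{a:\alpha\subset a\}$. Each $a$ is the union of the atoms below it, so
$$a\in y\ \Leftrightarrow\ y\supset y_\alpha\text{ for some atom }\alpha\subset a.$$
In particular, every type includes some $y_\alpha$. As the $y_\alpha$ are pairwise incomparable, they are minimal, and hence are open points of $Y$. Thus $h(a)$ is the closure of the open set $\{y_\alpha:\alpha\subset a\}$. So $h(a)$ is a region, and $h(-a)=-h(a)$ by Lemma \ref{compl}. All joins in $A_M$ are finite, so {\bf (emb2)} holds as well, and Theorem \ref{transfer} gives 2.

For the last claim it suffices to decide satisfiability in a given finite space $Y$. For each atom $\alpha$ of $\RC(Y)$ and each variable $p$, regard ``$\alpha\subset p$'' as a propositional letter. Models on $Y$ correspond exactly to sequences of valuations of these letters. An atom lies below a join if and only if it lies below one of its members. Hence ``$\alpha\subset\tau$'' is expressed by reading $\tau$ as a formula of linear temporal logic in the letters for $\alpha$. A point lies in a region if and only if it lies in one of its atoms, so each atomic formula of $\ST$ is a Boolean combination of such statements. This reduces the problem to propositional linear temporal logic with ``until'' and ``since'', which is decidable (\cite{sc}).
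\end{proof}

Our main theorem now follows.

\begin{theorem}\label{main}
Let $d\geq1$, and let $\mathcal L\subset\ST$ be a recursive set of formulas containing either $\STB$ or $\STD$. Then
\begin{enumerate}
\item satisfiability of $\mathcal L$-formulas in $\R^d$ is $\Sigma^1_1$-complete;
\item satisfiability of $\mathcal L$-formulas in finite-state models on $\R^d$ is $\Sigma^0_1$-complete.
\end{enumerate}
Both lower bounds hold over any class of connected spaces that contains $\R^d$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem \ref{line} and Lemmas \ref{upper} and \ref{finite}. For the lower bounds, given a machine $\mathcal M$, form
$$\varphi_{\mathcal M}=\mathit{Run}_{\mathcal M}\wedge\G\F\bigvee_{i\in I_+}e_i,\qquad
\psi_{\mathcal M}=\mathit{Run}_{\mathcal M}\wedge\F\bigvee_{i\in I_+}e_i$$
in whichever fragment $\mathcal L$ contains.

If $\varphi_{\mathcal M}$ has a model on a connected space, then by Lemma \ref{sound} the machine has a run that visits $I_+$ infinitely often. Conversely, such a run gives a model of $\varphi_{\mathcal M}$ on $\R^d$, by Lemma \ref{realize} and Corollary \ref{proj}.

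Similarly, a model of $\psi_{\mathcal M}$ on a connected space gives a run that visits $I_+$. Conversely, cut such a run off after its first visit to $I_+$. It then has finite length, which is at least $2$ by {\bf (mac1)}. Lemma \ref{realize} and Corollary \ref{proj} give a finite-state model of $\psi_{\mathcal M}$ on $\R^d$.

We have thus reduced the two problems of Section 4 to the two satisfiability problems.
\end{proof}

\begin{corollary}
For every $d\geq1$, the sets of formulas of $\STB$, of $\STD$ and of $\ST$ that are valid in $\R^d$ are not recursively enumerable, with or without the finite state assumption.
\end{corollary}
\begin{proof}
These languages are closed under negation, so in each case validity is $\Pi^0_1$-hard by Theorem \ref{main}.
\end{proof}

In our finite-state models of $\psi_{\mathcal M}$, every region is a finite union of slabs and half-spaces. Restricting regions to polyhedra, or to semialgebraic sets, therefore does not restore decidability.

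\section{A formula separating $\R^d$ from connected spaces}

Under the finite state assumption, Lemma \ref{finite} shows that the logic of $\R^d$ is that of all connected spaces, just as for the static language {\bf BRCC-8}. Without the assumption this is false, already for $\STB$. Let $\chi$ be the conjunction of
$$\EQ(q,1)\wedge(p\neq0)\wedge(c\neq0)\wedge\DC(a,b),$$
$$\G\big(\EQ(q,p+\nx q)\wedge\DC(p,\nx\nx q)\wedge(c\leq q)\big),$$
$$\G\big(\EQ(a,\nx a)\wedge\EQ(b,\nx b)\wedge\EQ(c,\nx c)\big)$$
and
$$\G\F(p\leq a)\wedge\G\F(p\leq b).$$
It says that $(p_m)$ and $(q_m)$ form a ruler with $p_0\neq\emptyset$, that a fixed non-empty region $c$ lies in every tail, and that each of two fixed disjoint regions $a,b$ contains $p_m$ for infinitely many $m$.

Suppose that $\chi$ has a model on $\R$. Pick $\alpha\in p_0$ and $\beta\in c$. These points differ, because $p_0\cap q_2=\emptyset$, and by symmetry we may assume $\alpha<\beta$. For $m\geq1$, let $y_m$ be the least point of $[\alpha,\beta]\cap q_{m+1}$. Then $y_m>\alpha$, and $[\alpha,y_m)$ is contained in the closed set $p_0\cup\dots\cup p_m$. So $y_m$ also lies in this set. Of these pieces only $p_m$ can meet $q_{m+1}$, and hence $y_m\in p_m$. The sequence $(y_m)$ is non-decreasing and bounded, so it converges. It has infinitely many terms in $a$ and infinitely many in $b$, so its limit lies in $a\cap b$. This is a contradiction. By Theorem \ref{line}, $\chi$ has no model on any $\R^d$.

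Now consider the topologist's sine curve with a segment attached,
$$X=\{(x,\sin\tfrac1x):0<x\leq\tfrac4\pi\}\cup(\{0\}\times[-1,1])\cup([-1,0]\times\{0\}).$$
This is a compact connected subset of the plane. Let $\xi_m=4/((2m+1)\pi)$, and put
$$p_m=\{(x,y)\in X:\xi_{m+1}\leq x\leq\xi_m\},\qquad q_m=\{(x,y)\in X:x\leq\xi_m\},$$
$$a=\overline{\bigcup_kp_{4k}},\qquad b=\overline{\bigcup_kp_{4k+2}},\qquad c=[-1,0]\times\{0\}.$$
Each of these sets is the closure of an open subset of $X$. The sequences $(p_m)$ and $(q_m)$ form a ruler, and $c\subset q_m$ for all $m$. Finally, $a$ and $b$ are disjoint, since $y\geq1/\sqrt2$ on $a$ and $y\leq-1/\sqrt2$ on $b$. Thus $\chi$ is satisfiable in $X$.

\appendix
\section{Notions from topology and computability}

For general topology we refer to \cite{willard}. We write $a^\circ$ and $\overline a$ for the interior and closure of $a$, and $\subset$ for inclusion, not necessarily strict. A space is {\em locally connected} if it has a base of connected open sets. The closure of an open set is always a region, and an open set that meets a region also meets its interior.

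\begin{lemma}\label{chain}
Let a connected space be covered by a family of open sets, or by a finite family of closed sets. Then any two non-empty members of the family are joined by a finite sequence of members, each of which meets the next.
\end{lemma}
\begin{proof}
Consider the union of the members that can be reached from a given non-empty one, and the union of all the others. These two sets partition the space, and they are both open or both closed. So the second is empty.
\end{proof}

\begin{lemma}\label{compl}
If $O$ and $O'$ are disjoint open sets whose closures cover $X$, then $\overline{O'}=-\overline O$.
\end{lemma}
\begin{proof}
We have $O'\subset X\setminus\overline O\subset\overline{O'}$. Now take closures.
\end{proof}

In \cite{jair}, the operations on terms are evaluated set-theoretically and the result is then regularized. This agrees with our definition in $\RC(X)$, and only the infinite union in $\mathcal U$ needs comment. Let $F_m=\tau_m\cap\bigcap_{n<k<m}\sigma_k$ for $m>n$. We must check that every non-empty open set $W\subset\bigcup_mF_m$ meets some $F_m^\circ$. Take the least $m$ such that $W$ meets $F_m$. Then $W\subset\bigcap_{n<k<m}\sigma_k$, and so $W\cap\tau_m^\circ$ is a non-empty open subset of $F_m$.

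A set of natural numbers is $\Sigma^0_1$ if it is recursively enumerable, and $\Pi^0_1$ if its complement is. It is $\Sigma^1_1$ if it can be defined by an arithmetical condition preceded by an existential quantifier over sets of natural numbers. Hardness and completeness refer to computable many-one reductions.

\end{document}
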